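\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,booktabs,algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[round]{natbib}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\ALG}{\mathrm{ALG}}

\title{Bank-and-Clear:\\ A Constant-Factor Matching Policy for Dating Platforms\\ with History Effects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
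A curated dating platform chooses the profiles that each user sees in each of $T$ periods, aiming to maximize the expected number of mutual likes. A user's willingness to like depends on their history on the platform, but the known approximation guarantees assume that it does not. We prove guarantees that allow this dependence.

Suppose that like probabilities are arbitrary pair-specific, non-increasing functions of the number of matches a user has obtained and the number of profiles they have seen. We give a polynomial-time policy, Bank-and-Clear, that obtains $1/10$ of the value of the optimal fully adaptive policy for every horizon $T\ge2$, display size and platform design. The guarantee is $1/5$ when only one side may initiate, and a variant handles users who react only to recent matches. In the same model, the Integral Dating Heuristic can obtain as little as $2/T$ of the optimum.

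We also show where constant guarantees end. The problem is NP-hard to approximate within a nearly linear factor if matches can raise like probabilities, or if the identities of past matches matter. If like probabilities decrease with matches and vary arbitrarily with time, we obtain an $\Omega(1/(K+\log T))$ guarantee for displays of size at most $K$, and prove that beating $1/K$ is NP-hard.
\end{abstract}

\section{Introduction}\label{sec:intro}

Curated dating apps show each user a handful of profiles per day, and the app decides which ones. A match requires two users to see and like each other, often on different days. The platform must therefore divide a small display budget between starting new interactions and completing those already under way.

These decisions also change the users. Using data from a large app, \citet{RSZ} found that users who have recently obtained more matches become less likely to like a profile. \citet{RT} formulated a general model in which like probabilities depend on each user's history, and proposed the Integral Dating Heuristic (DH-int). They proved $1-1/e$ guarantees for it and for a multi-period variant. All of these guarantees require like probabilities that do not depend on the realized history. The history-dependent model itself was studied by simulation.

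The difficulty is that a match changes the state of two users, one of whom may have acted long before. Completing a match today can lower the value of every later display to either user. The like probabilities are thus determined by the policy, and they are correlated across the market. Freezing them at their initial values gives a relaxation that can be arbitrarily loose.

This paper asks whether any efficient policy is provably good under history effects, and for which effects this is possible. Throughout, the benchmark is the optimal fully adaptive policy.

\subsection{Contributions}

Our main result (Theorem~\ref{thm:main}) is a constant-factor guarantee for \emph{stationary diminishing} effects. A like probability may fall in any way as the user accumulates matches or views profiles, and it may be higher for a profile known to have liked the user. Each ordered pair of users may have its own function. We need no smoothness, parametric form or large-market assumption. To our knowledge, this is the first approximation guarantee for the problem with history effects.

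The policy is simple. In the first half of the horizon, one side of the market sees profiles chosen by a linear program, and the resulting likes are stored. In the second half, each user on the other side sees the stored profiles that they are currently most likely to like. This obtains $1/10$ of the optimum. It also answers a design question. Letting both sides initiate, allowing simultaneous displays, and choosing initial displays adaptively are together worth at most a constant factor. By contrast, the loss of DH-int can grow linearly with the horizon (Proposition~\ref{prop:dh}).

The analysis has two parts. First, we bound the matches completed by a user in many ways at once, with one linear bound for each possible number of matches. This gives a linear relaxation that does not track the joint state of the market. Second, on each sample path we let the policy's own number of matches select which bound to use.

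We then show that the three restrictions on the effect of matches are all needed: it must be monotone, depend only on their number, and not vary with time (Theorems~\ref{thm:necessary} and~\ref{thm:hard}). For time-varying probabilities, we give a second algorithm whose guarantee depends only on the display size and, logarithmically, on the horizon (Theorem~\ref{thm:tv}). Table~\ref{tab:results} collects the results. We do not claim that our constants are optimal. Where the history-free results of \citet{RT} apply, their constant is better than ours.

\begin{table}[ht]
\centering\small
\caption{Guarantees against the adaptive optimum in a market with $\nu$ users}\label{tab:results}
\begin{tabular}{lll}
\toprule
Like probabilities & Polynomial-time guarantee & NP-hard\\
\midrule
Non-increasing in matches and profiles seen & $1/10$ ($1/5$ one-directional) & \\
Non-increasing in recent matches & $1/28$ ($1/14$ one-directional) & \\
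Non-increasing in matches, arbitrary in time & $\Omega(1/(K+\log T))$ & $1/K+\epsilon$\\
Non-decreasing in matches & & $\nu^{-1+\epsilon}$\\
Non-increasing in the set of matches & & $\nu^{-1+\epsilon}$\\
\bottomrule
\end{tabular}
\end{table}

\paragraph{Organization of the paper.} Section~\ref{sec:lit} discusses earlier work. Section~\ref{sec:model} describes the model and our policy. Sections~\ref{sec:stat} and~\ref{sec:tv} treat stationary and time-varying probabilities, and Section~\ref{sec:concl} lists open questions. The appendices contain the proofs.

\section{Related Literature}\label{sec:lit}

The closest papers are those of \citet{RSZ} and \citet{RT}. The former estimates the effect of past matches and tests lookahead heuristics in the field. The latter, whose model we use, proves $1-1/e$ guarantees in three history-free settings: two periods, any horizon against semi-adaptive policies, and any horizon against adaptive policies that are one-directional and sequential.

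A second strand studies two-sided assortments under discrete choice \citep{Ashlagi,AouadSaban}. Guarantees against adaptive policies appear in \citet{EHT}, \citet{AE} and \citet{EH}. In these two-sided assortment models each agent chooses once, so past matches play no role. We borrow the step of keeping the better of the two directions, which \citet{EHT} use to compare one-sided and fully adaptive policies.

A third strand concerns history effects in other settings. Examples are marketing fatigue in sequential recommendation \citep{CaoSun} and history-dependent assortment planning \citep{He}, both one-sided. In two-sided markets, \citet{Kishimoto} optimize retention as a function of the number of matches. \citet{AgarwalBrown} reduce independent set to a recommendation problem with adaptive preferences, and Theorem~\ref{thm:necessary}(ii) is a simple reduction of the same kind.

Finally, we use ideas from stochastic optimization. Splitting a reward into a price and a surplus is standard in prophet inequalities \citep{SamuelCahn}. Comparing the runs of an algorithm with and without one element follows \citet{DJK}. Together, these replace the correlation gap of \citet{ADSY} used by \citet{RT}. The rounding in Section~\ref{sec:tv} scales down a fractional solution and applies Markov's inequality, as \citet{Bansal} do for stochastic matching. Our reduction in that section tests tuples of Label Cover vertices for agreement, in the spirit of \citet{Feige}.

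\section{Model}\label{sec:model}

Section~\ref{sec:form} states the problem. Section~\ref{sec:look} shows why one period of lookahead is not enough, and Section~\ref{sec:bc} presents our policy.

\subsection{Problem formulation}\label{sec:form}

\paragraph{Market and Displays.} The users form a bipartite graph with sides $I$ and $J$, whose edges are the potential pairs. Let $\nu=|I|+|J|$. In each period $t\in[T]=\{1,\dots,T\}$, the platform displays to each user $\ell$ at most $K_\ell$ of their neighbors, and $\ell$ likes or dislikes each one. Let $K=\max_\ell K_\ell$. A user never sees a profile twice, and never sees someone who disliked them in an earlier period. The \emph{backlog} of $\ell$ consists of the users who liked $\ell$ in an earlier period and whom $\ell$ has not yet seen. Backlogs are initially empty.

\paragraph{History.} Suppose that, at the start of period $t$, user $\ell$ has $m$ matches and has seen $n$ profiles. Then $\ell$ likes a displayed profile $\ell'$ with probability
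\[
\psi^t_{\ell\ell'}(m,n)\ \text{ if $\ell'$ is in the backlog of $\ell$,}\qquad\qquad \phi^t_{\ell\ell'}(m,n)\ \text{ otherwise.}
\]
Given the past and the displays, the decisions made in a period are independent.

\begin{definition}\label{def:dim}
The like probabilities are \emph{diminishing} if $\phi^t_{\ell\ell'}$ and $\psi^t_{\ell\ell'}$ are non-increasing in $m$ and in $n$, and $\phi^t_{\ell\ell'}\le\psi^t_{\ell\ell'}$. They are \emph{stationary} if they do not depend on $t$.
\end{definition}

We omit any argument on which the probabilities do not depend.

\begin{remark}
The linear, threshold and signaling effects simulated by \citet{RT} are stationary and diminishing, and so is any combination of them. Their disengagement effect lowers utility linearly in $t$ and falls under Section~\ref{sec:tv}. If time on the app is instead measured by usage, as $1+n/K_\ell$, this effect is also stationary and diminishing. The two measures agree when all displays are full.
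\end{remark}

\paragraph{Matches.} Two users match as soon as both have liked each other. A match is \emph{closed} by a user if that user's like occurs in the period in which the match forms. A \emph{sequential} match is closed by one user. A \emph{non-sequential} match arises when two users see each other in the same period, and it is closed by both.

\paragraph{Goal and Design.} A design specifies whether two users may see each other in the same period, and who may initiate. In a \emph{two-directional} design, anyone may initiate. In a \emph{one-directional} design, a user $j\in J$ may see $i$ only if $i$ is in the backlog of $j$ or sees $j$ in the same period. Let $\Pi$ be the set of all adaptive, possibly randomized, policies that respect the design.

\begin{problem}\label{prob}
Find a policy in $\Pi$ that maximizes the expected number of matches formed in $T$ periods. The optimal value is denoted by $\OPT$.
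\end{problem}

A policy is an \emph{$\alpha$-approximation} if it obtains at least $\alpha\cdot\OPT$ matches in expectation. Like probabilities are rational numbers that can be evaluated on request. Polynomial time means polynomial in $\nu$, $T$ and their encoding length.

Let $\OPT_J$ be the largest expected number of matches closed by users in $J$ under any policy in $\Pi$, and define $\OPT_I$ likewise. Then
\begin{equation}\label{eq:split}
\OPT\le\OPT_I+\OPT_J,\qquad\text{and}\qquad \OPT=\OPT_J\ \text{ in one-directional designs.}
\end{equation}

\subsection{One-lookahead Policies}\label{sec:look}

In every period, DH-int optimizes over the current and the next period. We consider the version evaluated by \citet{RT}, which uses the current like probabilities as proxies for those of the next period. This version ignores what a match costs later on.

\begin{proposition}\label{prop:dh}
For every $T\ge2$, there is a stationary diminishing instance with $K=1$ in which $\OPT\ge T$, while DH-int obtains at most $2$ matches in expectation under every tie-breaking rule.
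\end{proposition}

The proof is in Appendix~\ref{app:model}. In the instance, users stop liking after their first match. A good policy lets one user send many likes before any of them is answered. Our policy applies this idea to a whole side of the market.

\subsection{Bank-and-Clear}\label{sec:bc}

Assume that like probabilities are stationary and diminishing. We describe the policy with $I$ as the initiating side. Let $s$ range over $\{0,\dots,T-1\}$ and $\theta$ over $\{0,\dots,|I|\}$. For each potential pair $(i,j)\in I\times J$, define
\[
p_{ijs}=\begin{cases}\phi_{ij}(0,0)&s=0,\\ \phi_{ij}\big(0,K_i(s-1)\big)&s\ge1,\end{cases}
\qquad\quad
r^\theta_{ijs}=\begin{cases}\psi_{ji}(0,0)&s=0,\\ \psi_{ji}\big(\theta,K_j(s-1)\big)&s\ge1.\end{cases}
\]
Consider the following linear program. All variables are non-negative, and each constraint is imposed for all values of its free indices.
\begin{equation}\label{eq:lp}
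\begin{aligned}
\LP_J=\max\quad&\sum_{j\in J}g_j\\
\text{s.t.}\quad&\sum_s x_{ijs}\le1,\qquad \sum_j x_{ijs}\le K_i,\qquad q_{ij}=\sum_s p_{ijs}\,x_{ijs},\\
&\sum_s y^\theta_{ijs}\le q_{ij},\qquad \sum_i y^\theta_{ijs}\le K_j,\\
&g_j\le\theta+\sum_{i,s}r^\theta_{ijs}\,y^\theta_{ijs}.
\end{aligned}
\end{equation}
The index $s$ counts batches of $K_\ell$ displays to a user $\ell$. The variables $x$ describe the displays that start interactions, and $q_{ij}$ bounds the probability that $i$ sends a like to $j$. The variable $g_j$ represents the matches closed by $j$. The last constraint grants $j$ the first $\theta$ matches for free. In exchange, the remaining displays, described by $y^\theta$, are valued as if $j$ already had $\theta$ matches. Batch $0$ is exempt, because those displays may share a period with the $\theta$-th match.

To fit the initial displays into half of the horizon, we merge the batches in pairs:
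\begin{equation}\label{eq:xbar}
\bar x_{ijt}=\frac12\sum_{s:\,\lfloor s/2\rfloor+1=t}x_{ijs},\qquad t=1,\dots,\lceil T/2\rceil.
\end{equation}
Then $\sum_t\bar x_{ijt}\le1$ and $\sum_j\bar x_{ijt}\le K_i$. We round $\bar x$ with the method of \citet{Gandhi}. Given weights in $[0,1]$ on the edges of a bipartite graph, it samples in polynomial time an edge set that contains each edge with probability equal to its weight. The degree of each vertex is at most the ceiling of its weighted degree. For each $i$, we apply it to the graph whose two sides are the neighbors of $i$ and the periods.

\begin{algorithm}[ht]
\caption{Bank-and-Clear}\label{alg:bc}
\begin{algorithmic}[1]
\State In a two-directional design, solve \eqref{eq:lp} for both choices of the initiating side, and name the sides so that $\LP_J\ge\LP_I$.
\State Take an optimal solution of \eqref{eq:lp} and compute $\bar x$ by \eqref{eq:xbar}.
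\State Independently for each $i\in I$, round $(\bar x_{ijt})_{j,t}$ to a schedule of displays.
\State \textbf{Bank.} In the first $\lceil T/2\rceil$ periods, follow these schedules. Users in $J$ see nothing.
\State \textbf{Clear.} In each of the last $\lfloor T/2\rfloor$ periods, show each $j\in J$ the $K_j$ profiles in their backlog with the highest current like probabilities, or the whole backlog if it is smaller. Break ties by a fixed order. Users in $I$ see nothing.
\end{algorithmic}
\end{algorithm}

Algorithm~\ref{alg:bc} is one-directional and sequential, so it respects every design. It is also semi-adaptive in the sense of \citet{RT}: only the responses depend on observed decisions.

\section{Analysis for the Stationary Model}\label{sec:stat}

Section~\ref{sec:main} establishes the main guarantee, and Section~\ref{sec:recent} extends it to recent matches. Section~\ref{sec:necessary} examines the assumptions. The proofs are in Appendix~\ref{app:stat}.

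\subsection{Analysis of Bank-and-Clear}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $T\ge2$ and let the like probabilities be stationary and diminishing. Algorithm~\ref{alg:bc} runs in polynomial time. It is a $1/10$-approximation for Problem~\ref{prob} in every design, and a $1/5$-approximation in one-directional designs.
\end{theorem}

The excluded case $T=1$ is a maximum-weight degree-constrained matching problem and can be solved exactly. The theorem follows from two lemmas.

\begin{lemma}\label{lem:ub}
$\OPT_J\le\LP_J$.
\end{lemma}

\begin{lemma}\label{lem:clear}
Under Algorithm~\ref{alg:bc}, each $j\in J$ obtains at least $g_j/5$ matches in expectation.
\end{lemma}

To see the idea behind Lemma~\ref{lem:clear}, fix $j$ and let $\ALG_j$ be the expected number of matches of $j$. No match forms during banking. Hence each $i$ enters the backlog of $j$ independently, with probability at least $q_{ij}/2$. The last constraint of \eqref{eq:lp} holds for every $\theta$, so we may choose $\theta$ after observing the sample path. We take it to be the number of matches that $j$ has before the last period. The free matches then cost at most $\ALG_j$ in expectation.

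With this choice, the program values each display at a state no better than that of $j$ in a corresponding clearing period. Myopic clearing would either have shown that profile by then, had it been in the backlog, or have filled the period with profiles that are at least as good. Each alternative costs about $2\,\ALG_j$, because each phase lasts half of the horizon. This gives $1+2+2=5$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Program \eqref{eq:lp} has polynomial size. By Lemma~\ref{lem:clear}, the policy obtains at least $\LP_J/5$ matches in expectation. By Lemma~\ref{lem:ub} and \eqref{eq:split}, $\OPT\le\LP_J$ in one-directional designs. In two-directional designs, $\OPT\le\LP_I+\LP_J\le2\,\LP_J$.
\end{proof}

\subsection{Dependence on Recent Matches}\label{sec:recent}

The effect measured by \citet{RSZ} concerns recent matches. To model it, give each user a window $W_\ell\ge1$, and let $m$ count only the matches formed in the previous $W_\ell$ periods. Like probabilities can now recover over time.

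\begin{theorem}\label{thm:window}
Let $T\ge2$. Suppose that $m$ counts recent matches, and that like probabilities are stationary, diminishing and independent of $n$. There is a polynomial-time $1/28$-approximation in every design, and a $1/14$-approximation in one-directional designs.
\end{theorem}

The policy banks likes as before. It then clears each backlog in short sessions, separated by breaks that are long enough for the user to recover.

\subsection{Limits of Approximation}\label{sec:necessary}

The model of \citet{RT} allows any dependence on the history. No meaningful guarantee is possible in that generality.

\begin{theorem}\label{thm:necessary}
Fix $\epsilon>0$, and consider the two-directional design with non-sequential matches. It is NP-hard to approximate $\OPT$ within a factor $\nu^{1-\epsilon}$ for stationary like probabilities in $\{0,1\}$, in each of the following cases.
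\begin{enumerate}
\item[(i)] They are non-decreasing functions of the number of matches, and $T=4$.
\item[(ii)] They are non-increasing functions of the set of matches, $\phi\le\psi$, and $K=1$.
\end{enumerate}
\end{theorem}

Our hardness results concern the value $\OPT$. A policy can be simulated, so they also rule out randomized polynomial-time policies with the corresponding guarantees, unless $\mathrm{NP}=\mathrm{RP}$.

\section{Analysis for the Time-Varying Model}\label{sec:tv}

In this section, $\phi^t_{\ell\ell'}(m)$ and $\psi^t_{\ell\ell'}(m)$ are non-increasing in the total number of matches $m$ and independent of $n$. They depend on $t$ arbitrarily, and we do not require $\phi\le\psi$. Displays can no longer be moved to convenient periods, and this makes the problem harder. The proofs are in Appendix~\ref{app:tv}.

\begin{theorem}\label{thm:hard}
Fix $K\ge2$, $\epsilon\in(0,1)$ and any design. It is NP-hard to distinguish instances with $\OPT\ge K|J|$ from instances with $\OPT\le(1+\epsilon)|J|$. This holds even if like probabilities lie in $\{0,1\}$, the only history effect is that users stop liking after their first match, and $T$ is a constant with $\log T=O(K\log(K/\epsilon))$.
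\end{theorem}

The hardness comes from large displays. A user who closes $K$ matches in one period feels their effect only afterwards, and coordinating such periods across users encodes a constraint satisfaction problem. Curated platforms use small displays, and for them a good guarantee remains possible.

\begin{theorem}\label{thm:tv}
In every design, there is a polynomial-time policy whose expected number of matches is at least $\OPT/\big(224\,(K+3+2\ln T)\big)$.
\end{theorem}

On the instances of Theorem~\ref{thm:hard} with fixed $\epsilon$, this guarantee is $\Omega(1/(K\log K))$. For those horizons it is therefore optimal up to a factor $O(\log K)$.

We now describe the relaxation, again with $I$ initiating. An \emph{itinerary} is a tuple $o=(i,j,s,t,b)$, where $(i,j)$ is a potential pair, $1\le s\le t\le T$ and $0\le b\le|I|$. It means that $i$ sees $j$ in period $s$, and that $j$ sees $i$ in period $t$ while holding $b$ matches. Let $r_o=\psi^t_{ji}(b)$ if $s<t$, and $r_o=\phi^t_{ji}(b)$ if $s=t$. We discard itineraries with $r_o=0$ and those forbidden by the design.

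Each initiator is assigned a \emph{mode} $\mu$, which has a \emph{level} $a(\mu)$. There are two kinds of modes.
\begin{itemize}
\item For $\theta\in\{0,\dots,|J|\}$, the \emph{cap mode} $\theta$ has level $\theta$ and allows all itineraries.
\item For $\tau\in[T]$, the \emph{release mode} $\tau$ has level $0$ and allows only itineraries with $s\le\tau\le t$. In this mode, the initiator sends all likes before any match can affect them.
\end{itemize}
Let $p^\mu_o=\phi^s_{ij}(a(\mu))$. Let $\kappa^\mu_o=p_o^\mu$ if $s<t$, and $\kappa^\mu_o=1$ if $s=t$. Put $\Lambda=4+4\ln T$. The variables are the mode probabilities $\lambda_{i\mu}\ge0$, with $\sum_\mu\lambda_{i\mu}=1$, and $x^\mu_o\ge0$ for each itinerary $o$ allowed in mode $\mu$. Write $z_o=\sum_\mu p^\mu_or_ox^\mu_o$. A subscript such as $o:i,s$ restricts a sum to the itineraries with those coordinates. Let $\LP'_J$ be the maximum of $\sum_o z_o$ subject to
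\begin{align}
&\sum_{o:i,j}x^\mu_o\le\lambda_{i\mu},\qquad \sum_{o:i,s}x^\mu_o\le K_i\lambda_{i\mu}&&\text{for all } i,j,s,\mu,\label{eq:a}\\
&\sum_{o:i}p^\mu_or_ox^\mu_o\le\Lambda\,(a(\mu)+1)\,\lambda_{i\mu}&&\text{for all $i$ and all cap modes $\mu$},\label{eq:b}\\
&\sum_\mu\sum_{o:j,t}\kappa^\mu_ox^\mu_o\le K_j&&\text{for all } j,t,\label{eq:c}\\
&\sum_{o:j,\ b<\theta}z_o\le K\theta&&\text{for all $j$ and integers }\theta\ge1.\label{eq:d}
\end{align}
Constraints \eqref{eq:d} with $\theta>|I|+1$ are redundant, so the program has polynomial size.

\begin{lemma}\label{lem:tvub}
$\OPT_J\le7\,\LP'_J$.
\end{lemma}

\begin{lemma}\label{lem:tvround}
There is a polynomial-time one-directional policy whose expected number of matches is at least $\LP'_J/\big(16(K+3+2\ln T)\big)$.
\end{lemma}

Theorem~\ref{thm:tv} follows from these lemmas and \eqref{eq:split}, using the better direction when the design allows both. The term $\ln T$ comes from Lemma~\ref{lem:tvub}. An adaptive policy can choose the release period after observing the likes, and we show that, apart from a constant factor, this is worth at most $\ln T$ matches per user.

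\section{Conclusions}\label{sec:concl}

History effects do not prevent provably good matching. When matches and usage can only make users more selective, one linear program and myopic clearing achieve a constant fraction of the adaptive optimum. The analysis points to the timing of responses as a decision in its own right, since a like that is answered at once can cost the platform many later likes from its sender.

Several questions remain open. We do not know the best constants in Theorem~\ref{thm:main}, or whether the term $\ln T$ in Theorem~\ref{thm:tv} can be removed. Our guarantees do not cover dependence on the size of the backlog, or on the numbers of likes and dislikes separately. Finally, our results are worst-case bounds for the match-count objective. We have not tested the policies on data, and a platform that values early matches would need to weigh the cost of the delay.

\appendix

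\section{Missing Proofs in Section~\ref{sec:model}}\label{app:model}

\begin{proof}[Proof of Proposition~\ref{prop:dh}]
We use the two-directional design with non-sequential matches. All capacities are $1$, $\phi=\psi$, and every user stops liking after their first match. Let $J=\{j_1,\dots,j_T\}$. While unmatched, a user $i_0\in I$ and each $j\in J$ like each other with probability $1$. Each $j$ also has two private neighbors in $I$. They like $j$ with probability $1/2$, and $j$ likes them with probability $1/T$.

Show $j_t$ to $i_0$ in period $t$, and show $i_0$ to all of $J$ in period $T$. This gives $T$ matches.

Write $\phi$ for the initial probabilities, and $\beta_e=\phi_{\ell\ell'}\phi_{\ell'\ell}$ for a pair $e=\{\ell,\ell'\}$. In period 1, DH-int maximizes
\[
\sum_e\beta_e(w^1_e+w^2_e)+\sum_{(\ell,\ell')}\phi_{\ell\ell'}x^2_{\ell\ell'}
\]
subject to the capacities in both periods, $x^1_{\ell\ell'}+x^1_{\ell'\ell}+w^1_e+w^2_e\le1$, and $0\le x^2_{\ell\ell'}\le\phi_{\ell'\ell}x^1_{\ell'\ell}$. Here $x^t_{\ell\ell'}$ is a sequential display of $\ell'$ to $\ell$, and $w^t_e$ is a mutual display. All variables except $x^2$ are binary.

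The pairs containing $i_0$ contribute at most $1$ for each of the two display slots of $i_0$. Each of the $2T$ private pairs contributes at most $1/(2T)$. These bounds are attained together by setting $w^1_{\{i_0,j_1\}}=x^1_{j_2i_0}=x^2_{i_0j_2}=1$, and $x^1_{ij}=1$, $x^2_{ji}=1/2$ for every private pair $(i,j)$. Hence every optimal solution attains all of them.

In particular, the first slot of $i_0$ contributes $1$. Suppose that it does so sequentially. Then $x^2_{ji_0}=1$ for some $j$, which fills the second slot of $j$. At most one private pair of $j$ can then contribute, a contradiction. So $i_0$ receives a mutual display in period 1, matches, and never likes again. The private pairs yield at most $2T\cdot\frac1{2T}=1$ match in expectation.
\end{proof}

\section{Missing Proofs in Section~\ref{sec:stat}}\label{app:stat}

We use the following conventions here and in Appendix~\ref{app:tv}. Fix a policy. Once the displays of a period are chosen, reveal the decisions one at a time in a fixed order, with all decisions of users in $I$ first.

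A display of $j$ to $i$ is an \emph{invitation} if $j$ is not in the backlog of $i$. A display of $i$ to $j$ is an \emph{opportunity} if $i$ likes $j$ in the same period or an earlier one. Every opportunity comes from a liked invitation, and the matches closed by $j$ are exactly the opportunities that $j$ likes. Whether a display is an invitation or an opportunity is known before the decision on it is revealed.

\begin{proof}[Proof of Lemma~\ref{lem:ub}]
Fix a policy. Take any subsequence of the displays to a user $\ell$, in the order of revelation. Cut it into consecutive batches of size $K_\ell$, the last possibly smaller, and number them from $0$. There are at most $T$ batches. A display in batch $s\ge1$ has at least $sK_\ell$ predecessors in the subsequence, and at most $K_\ell-1$ of them lie in its own period. Therefore:
\begin{itemize}
\item[$(*)$] A display in batch $s\ge1$ occurs in a later period than the first display of the subsequence. At the start of that period, $\ell$ has seen at least $(s-1)K_\ell$ profiles.
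\end{itemize}

Apply this to the invitations shown to $i$. Let $x_{ijs}$ be the probability that $j$ appears in batch $s$. Then $\sum_sx_{ijs}\le1$ and $\sum_jx_{ijs}\le K_i$. By $(*)$ and monotonicity, such an invitation is liked with conditional probability at most $p_{ijs}$. So $j$ has an opportunity with $i$ with probability at most $q_{ij}=\sum_sp_{ijs}x_{ijs}$.

Now fix $j$ and $\theta$. Call an opportunity of $j$ \emph{late} if at least $\theta$ matches closed by $j$ have been revealed before it. Cut the late opportunities into batches, and let $y^\theta_{ijs}$ be the probability that $i$ appears in batch $s$. Then $\sum_sy^\theta_{ijs}\le q_{ij}$ and $\sum_iy^\theta_{ijs}\le K_j$.

By $(*)$, a late opportunity in batch $s\ge1$ occurs in a period that $j$ starts with $m\ge\theta$ and $n\ge(s-1)K_j$. Since $\phi\le\psi$, it is liked with conditional probability at most $r^\theta_{ijs}$. The same bound holds for $s=0$ by monotonicity. At most $\theta$ of the matches closed by $j$ come from opportunities that are not late. Thus the expected number $g_j$ of matches closed by $j$ satisfies the last constraint of \eqref{eq:lp} for every $\theta$.
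\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:clear}]
Fix $j$, let $H=\lfloor T/2\rfloor$, and let $B$ be the backlog of $j$ when banking ends.

At the start of banking period $t$, user $i$ has no matches and has seen at most $K_i(t-1)$ profiles. We have $\lfloor s/2\rfloor\le\max\{s-1,0\}$ for every $s\ge0$. Hence
\begin{equation}\label{eq:present}
\PP(i\in B)\ \ge\ \sum_t\bar x_{ijt}\,\phi_{ij}\big(0,K_i(t-1)\big)\ \ge\ \frac12\sum_sp_{ijs}x_{ijs}\ =\ \frac{q_{ij}}2 .
\end{equation}
The events $\{i\in B\}$ are independent, since each depends only on the schedule and the decisions of $i$.

Generate the decisions of $j$ from independent variables $U_i$, uniform on $(0,1]$ and independent of $B$. When $i$ is displayed, $j$ likes $i$ if $U_i$ is at most the current like probability. For $k\in[H]$, let $(m_k,n_k)$ be the state of $j$ at the start of the $k$-th clearing period. Let $c_k$ be the smallest like probability among the profiles shown in that period if $K_j$ profiles are shown, and let $c_k=0$ otherwise.

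For each neighbor $i$ of $j$, consider the clearing process started from $B\cup\{i\}$ with the same variables $U$. Call it the \emph{$i$-run}. Let $v_i$ be the like probability with which $i$ is displayed in the $i$-run, with $v_i=0$ if $i$ is never displayed.

\begin{claim}\label{cl:dual}
On every sample path, $\psi_{ji}(m_k,n_k)\le v_i+c_k$ for all $i$ and $k$.
\end{claim}
\begin{proof}
Ties are broken by a fixed order, so the $i$-run agrees with the actual run until it displays $i$. If it does so in a period $k'\le k$, then $v_i=\psi_{ji}(m_{k'},n_{k'})\ge\psi_{ji}(m_k,n_k)$. Otherwise, both runs show the same $K_j$ profiles in period $k$, and the $i$-run ranks all of them ahead of $i$. Then $c_k\ge\psi_{ji}(m_k,n_k)$.
\end{proof}

Let $k(s)=\min\{\lfloor s/2\rfloor+1,H\}$ for $s\in\{0,\dots,T-1\}$. This map takes each value at most twice, except that it may take the value $H$ three times. On a given sample path, set $\theta=m_H$. Then
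\[
r^\theta_{ijs}\le\psi_{ji}\big(m_{k(s)},n_{k(s)}\big)\qquad\text{for all } i,s.
\]
For $s=0$, both sides equal $\psi_{ji}(0,0)$. For $s\ge1$, we have $m_{k(s)}\le\theta$ and $n_{k(s)}\le K_j\lfloor s/2\rfloor\le K_j(s-1)$.

Claim~\ref{cl:dual} and the constraints of \eqref{eq:lp} for this $\theta$ now give, on every sample path,
\begin{equation}\label{eq:path}
g_j\ \le\ m_H+\sum_{i,s}y^\theta_{ijs}\big(v_i+c_{k(s)}\big)\ \le\ m_H+\sum_iq_{ij}v_i+2K_j\sum_{k=1}^Hc_k+K_jc_H.
\end{equation}

It remains to take expectations. Let $A_k$ be the expected number of matches of $j$ in clearing period $k$, so that $\ALG_j=\sum_kA_k$. Then $\E[m_H]=\ALG_j-A_H$ and $K_j\E[c_k]\le A_k$.

The variable $v_i$ depends only on $B\setminus\{i\}$ and $(U_{i'})_{i'\ne i}$. It is therefore independent of the pair formed by $U_i$ and the indicator of $\{i\in B\}$. Users $i$ and $j$ match exactly when $i\in B$ and $U_i\le v_i$. By \eqref{eq:present},
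\begin{equation}\label{eq:surplus}
\ALG_j=\sum_i\PP(i\in B)\,\E[v_i]\ \ge\ \frac12\sum_iq_{ij}\E[v_i].
\end{equation}
Taking expectations in \eqref{eq:path} yields
\[
g_j\le(\ALG_j-A_H)+2\,\ALG_j+2\,\ALG_j+A_H=5\,\ALG_j.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:window}]
The treatment of initiators does not change. Their like probabilities never exceed $\phi_{ij}(0)$ on invitations, and they equal $\phi_{ij}(0)$ during banking. Users $j$ with $W_j\ge T-1$ are also treated as before. Fix any other $j$, and let $D=W_j+1<T$ and $N=\lceil T/D\rceil$.

\emph{Upper bound.} In \eqref{eq:lp}, restrict the variables $y^\theta_{ijs}$ of this user to $s\le D-1$, and replace their constraints by
\[
\sum_sy^\theta_{ijs}\le q_{ij},\qquad\sum_iy^\theta_{ijs}\le NK_j,\qquad g_j\le N\theta+\sum_{i,s}r^\theta_{ijs}y^\theta_{ijs}.
\]
To see that Lemma~\ref{lem:ub} still holds, split the horizon into $N$ blocks of at most $D$ consecutive periods. A match formed in an earlier period of the same block is always inside the window. Define late opportunities and batches separately in each block, counting only the matches closed in that block. Summing over the blocks gives the constraints above.

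\emph{Policy.} Let $L=\lceil D/2\rceil$, so that $L\le H=\lfloor T/2\rfloor$. In the clearing phase, schedule as many sessions of $L$ consecutive periods as possible, with $W_j$ idle periods between consecutive sessions. Let $N'\ge1$ be their number. By maximality, $H\le N'(L+W_j)+L-1$. Since $2L\le D+1$,
\[
T\le2H+1\le N'(3D-1)+D,\qquad\text{so}\qquad N\le3N'+1\le4N'.
\]
Assign each profile in the backlog of $j$ to a uniformly random session, independently. In each session, clear the assigned profiles myopically.

\emph{Analysis.} Every session starts with $m=0$, and during a session $m$ is the number of matches formed so far in it. The sessions are identically distributed. Let $A'$ be the expected number of matches in one of them. Each $i$ is present in that session independently, with probability at least $q_{ij}/(2N')$.

Apply the proof of Lemma~\ref{lem:clear} to this session, with $\theta=m_L$ and $k(s)=\lfloor s/2\rfloor+1\le L$. Inequality \eqref{eq:path} becomes
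\[
g_j\le Nm_L+\sum_iq_{ij}v_i+2NK_j\sum_{k=1}^Lc_k,
\]
and \eqref{eq:surplus} becomes $\sum_iq_{ij}\E[v_i]\le2N'A'$. Hence $g_j\le(3N+2N')A'\le14N'A'$. User $j$ obtains $N'A'$ matches in expectation, and we conclude as in the proof of Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:necessary}]
(i) We reduce from Set Cover, with $u\ge1$ elements and budget $k$. The users form five layers: a root, the sets, the elements, a collector, and $Q$ further users. Each set is adjacent to its elements. All other pairs of consecutive layers are completely connected, so the graph is bipartite. The root has capacity $k$, and all other capacities equal the degrees.

Every user likes all neighbors in the previous layer, and the root likes all sets. A set or an element likes its neighbors in the next layer exactly when it has at least one match. The collector does so exactly when it has at least $u$ matches.

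If a cover of size at most $k$ exists, use mutual displays. Match the root with the cover in period 1, the cover with the elements in period 2, the elements with the collector in period 3, and the collector with the last layer in period 4. Thus $\OPT\ge Q$.

Conversely, a user can first reach their threshold only through matches with the previous layer. Suppose that the collector likes someone in the last layer. Then it matched all elements by period 3. Each element therefore matched a set by period 2, and each of these sets matched the root in period 1. These sets form a cover of size at most $k$.

So if no such cover exists, then $\OPT\le\nu_0^2$, where $\nu_0$ is the number of users in the first four layers. Taking $Q=\nu_0^c$ for a large enough constant $c$ gives a gap larger than $\nu^{1-\epsilon}$.

(ii) Let $I$ be the vertex set of a graph $G$, and let $J=\{j\}$, $K=1$ and $T=|I|+1$. Every $i$ likes $j$. User $j$ likes $i$ exactly when $i$ is in the backlog and no neighbor of $i$ in $G$ has matched with $j$.

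Every match is closed by $j$, at most one per period, so the matched users form an independent set. Any independent set can be matched: show $j$ to everyone in period 1, and then show its members to $j$ one at a time. Hence $\OPT$ is the independence number of $G$. For every $\epsilon'>0$, this number is NP-hard to approximate within $|I|^{1-\epsilon'}$ \citep{Zuckerman}.
\end{proof}

\section{Missing Proofs in Section~\ref{sec:tv}}\label{app:tv}

\subsection{Proof of Theorem~\ref{thm:hard}}

A Label Cover instance consists of a bipartite graph with sides $\mathcal A$ and $\mathcal B$, and a map $h_{ab}:\Z_R\to\Sigma$ for each edge. A labeling $f$ satisfies the edge $ab$ if $h_{ab}(f(a))=f(b)$. We use the following consequence of the PCP theorem and parallel repetition \citep{ALMSS,Raz,Feige}. There is a constant $\gamma>0$ such that, for every integer $u\ge1$, it is NP-hard to distinguish satisfiable instances from instances in which every labeling satisfies at most a fraction $\delta=2^{-\gamma u}$ of the edges. This holds with $R=7^u$, degree $3^u$ on $\mathcal A$, and degree $5^u$ on $\mathcal B$.

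Let $\Gamma=2K^2/\epsilon$. Choose $u=O(\log(K/\epsilon))$ such that $5^u\ge K$ and $\delta\le\epsilon/(2K^3\Gamma^2)$.

\paragraph{Construction.} A \emph{test} is a tuple $e=(b;a_1,\dots,a_K)$, where $a_1,\dots,a_K$ are distinct neighbors of $b\in\mathcal B$. A vector $\sigma\in\Z_R^K$ \emph{passes} $e$ if the values $h_{a_kb}(\sigma_k)$ are all equal. Every $a\in\mathcal A$ belongs to the same number $\Delta\le K3^u5^{uK}$ of tests. Let
\[
I=\mathcal A\times\Z_R,\qquad J=\{\text{tests}\}\times\Z_R .
\]
Users $(a,c)$ and $(e,v)$ are adjacent if $a$ belongs to $e$. All capacities are $K$.

The horizon consists of $R$ consecutive epochs, indexed by $v\in\Z_R$. Each epoch has $\Delta$ sending periods, followed by $R^K$ answering periods indexed by $\sigma\in\Z_R^K$. Thus $T=R(\Delta+R^K)$ and $\log T=O(K\log(K/\epsilon))$.

A user with a match likes nobody. Unmatched users behave as follows.
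\begin{itemize}
\item User $(a,c)$ likes $(e,v)$ exactly in the sending periods of epoch $v$.
\item User $(e,v)$ likes $(a_k,c)$ exactly in those answering periods $\sigma$ of epoch $v$ for which $\sigma$ passes $e$ and $\sigma_k=c+v$.
\end{itemize}

\paragraph{Completeness.} Let $f$ satisfy all edges. In the sending periods of epoch $v=f(a)-c$, show to $(a,c)$ its $\Delta$ neighbors of the form $(e,v)$. In the answering period $\sigma=(f(a_1),\dots,f(a_K))$ of epoch $v$, show to $(e,v)$ the $K$ users $(a_k,f(a_k)-v)$. Every user is unmatched at the start of each period in which they see a profile, so every display is liked. This gives $K|J|$ matches. The policy is one-directional and sequential, so it is feasible in every design.

\paragraph{Soundness.} Suppose that no labeling satisfies more than a fraction $\delta$ of the edges, and fix any execution of any policy. A match involving $(e,v)$ can form only in an answering period of epoch $v$, when $(e,v)$ likes. So all matches of a user in $J$ form in a single period. Similarly, all matches of a user in $I$ form in a single epoch. Define
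\[
L_v(a)=\{c+v:\ (a,c)\text{ obtains a match in epoch } v\}.
\]
Then $\sum_v|L_v(a)|\le R$ for every $a$. If $(e,v)$ obtains two or more matches, then there are $k\ne k'$ and labels
\begin{equation}\label{eq:agree}
\sigma_k\in L_v(a_k),\quad\sigma_{k'}\in L_v(a_{k'})\qquad\text{with}\qquad h_{a_kb}(\sigma_k)=h_{a_{k'}b}(\sigma_{k'}).
\end{equation}

Draw $(e,v)$ uniformly. Each $a_k$ is uniform on $\mathcal A$ and independent of $v$, so $\E|L_v(a_k)|\le1$. Hence the probability that one of these $K$ lists has more than $\Gamma$ labels is at most $K/\Gamma$.

Next, fix $v$ and $k\ne k'$. Let $\eta$ be the probability over $e$ that both lists have at most $\Gamma$ labels and \eqref{eq:agree} holds. Draw each $f(a)$ independently and uniformly from $L_v(a)$, choosing arbitrarily if the list is empty. Then $f(a_k)$ and $f(a_{k'})$ have the same image at $b$ with probability at least $\eta/\Gamma^2$.

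On the other hand, fix any labeling $f$ of $\mathcal A$ and any $b$. Two distinct random neighbors of $b$ have the same image at most as often as two independent random neighbors do. The latter probability is at most the fraction of neighbors with the most common image. The average of this fraction over $b$ is at most $\delta$, since we can label $b$ with that image. Therefore $\eta\le\Gamma^2\delta$.

The fraction of users in $J$ with two or more matches is thus at most $K/\Gamma+K^2\Gamma^2\delta\le\epsilon/K$. Each of them has at most $K$ matches, so the total is at most $(1+\epsilon)|J|$.\qed

\subsection{Proof of Lemma~\ref{lem:tvub}}

Fix a policy that attains $\OPT_J$. An opportunity has \emph{type} $o=(i,j,s,t,b)$ if the invitation of $j$ to $i$ was shown in period $s$, and $j$ sees $i$ in period $t$ while holding $b$ matches. It is liked with conditional probability $r_o$.

Let $\zeta^a_o$ be the probability that an opportunity of type $o$ occurs and is liked, and that $i$ had at least $a$ matches at the start of period $s$. Then $\OPT_J=\sum_o\zeta^0_o$. Let $d_o$ be the probability that $i$ sees $j$ in period $s$ and $j$ sees $i$ in period $t$ while holding $b$ matches. By monotonicity,
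\begin{align}
&\sum_{o:i,j,s}\zeta^a_o/r_o\le\phi^s_{ij}(a)\cdot\PP(i\text{ sees }j\text{ in period }s),\label{eq:P1}\\
&\zeta^a_o/r_o\le d_o\ \text{ if } s<t,\qquad\quad\zeta^a_o/r_o\le\phi^s_{ij}(a)\,d_o\ \text{ if } s=t.\label{eq:P2}
\end{align}

For each $i$, we will choose a level $a$ and variables that use only modes of level $a$. These variables will satisfy \eqref{eq:a}, \eqref{eq:b} and
\begin{equation}\label{eq:goal}
z_o\le\zeta^a_o\ \text{ for every itinerary $o$ of $i$},\qquad\quad\sum_{o:i}z_o\ge\frac17\sum_{o:i}\zeta^0_o.
\end{equation}
We set $x_o^\mu=0$ whenever $p_o^\mu=0$.

This suffices for the lemma. By \eqref{eq:P2} and \eqref{eq:goal}, $\sum_\mu\kappa^\mu_ox^\mu_o\le d_o$. Since $\sum_{o:j,t}d_o\le K_j$, constraint \eqref{eq:c} holds. On every sample path, $j$ closes at most $\theta-1+K_j\le K\theta$ matches in the periods that $j$ starts with fewer than $\theta$ matches. Since $z_o\le\zeta^0_o$, constraint \eqref{eq:d} holds too.

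Fix $i$ and let $Z=\sum_{o:i}\zeta^0_o$. Put $\theta=0$ if $Z\le\Lambda$, and $\theta=\lfloor Z/4\rfloor$ otherwise. In both cases, $Z\le\Lambda(\theta+1)$.

\paragraph{Case 1: $\sum_{o:i}\zeta^\theta_o\ge Z/4$.} Use cap mode $\theta$ with probability one, and set $x^\mu_o=\zeta^\theta_o/(p^\mu_or_o)$, so that $z_o=\zeta_o^\theta$. Constraint \eqref{eq:a} follows from \eqref{eq:P1}. Constraint \eqref{eq:b} follows from $Z\le\Lambda(\theta+1)$. Condition \eqref{eq:goal} is immediate.

\paragraph{Case 2: $\sum_{o:i}\zeta^\theta_o<Z/4$.} Then $\theta\ge1$ and $Z>\Lambda$, so $\theta+\ln T\le Z/2$. Consider the vector $\xi=\zeta^0-\zeta^\theta$ on the itineraries of $i$. Its coordinates sum to more than $3Z/4$.

Let $\mathcal Q$ be the set of vectors $(z_o)_{o:i}$ that can be obtained under \eqref{eq:a} using release modes only. It is a polytope, and it is closed under decreasing coordinates within the non-negative orthant.

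\begin{claim}\label{cl:stop}
For every vector $w$ with entries in $[0,1]$, we have $w\cdot\xi\le\theta+\ln T+(e-1)V$, where $V=\max_{z\in\mathcal Q}w\cdot z$.
\end{claim}

\begin{proof}
For $s\le\tau$, let $\omega_{js}(\tau)\in[0,1]$ be the maximum of $w_or_o$ over the itineraries $o=(i,j,s,t,b)$ with $t\ge\tau$, or $0$ if there are none. Identify an invitation shown to $i$ with the pair $(j,s)$ of its profile and its period. Define
\[
X_\tau=\sum_{\substack{\text{liked invitations }(j,s)\\ s\le\tau}}\omega_{js}(\tau),\qquad\quad
Y_\tau=\sum_{\substack{\text{invitations }(j,s)\\ s\le\tau}}\phi^s_{ij}(0)\,\omega_{js}(\tau).
\]
On each sample path, the maximizing itineraries of the invitations up to period $\tau$ form a $0$--$1$ solution of \eqref{eq:a} in release mode $\tau$. Hence $Y_\tau\le V$.

If $\Phi$ is a Bernoulli variable with mean at most $p$ and $\omega\in[0,1]$, then $\E[e^{\omega\Phi}]\le1+(e-1)p\omega\le e^{(e-1)p\omega}$. Applying this successively to the decisions of $i$ gives $\E[e^{X_\tau-(e-1)Y_\tau}]\le1$ for each fixed $\tau$. By Jensen's inequality,
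\begin{equation}\label{eq:max}
\E\Big[\max_\tau X_\tau\Big]\le\ln\sum_\tau\E\big[e^{X_\tau}\big]\le\ln T+(e-1)V.
\end{equation}

Give a match of type $o$ the weight $w_o$. Then $w\cdot\xi$ is the expected weight of those matches of $i$ that are closed by $J$ and whose invitation was shown while $i$ had fewer than $\theta$ matches.

Among all matches of $i$ closed by $J$, the first $\theta$ to be revealed have total weight at most $\theta$. If the $\theta$-th exists, let $\tau^*$ be its period. Any later match counted by $\xi$ has $t\ge\tau^*$. It also has $s\le\tau^*$, since $i$ has at least $\theta$ matches after period $\tau^*$.

Consider, then, the opportunities involving $i$ that are revealed after the $\theta$-th match and satisfy $s\le\tau^*$. Membership in this set is known before the responder's decision is revealed. So the expected weight of the resulting matches equals the expectation of $\sum w_or_o$ over the set. These opportunities come from distinct liked invitations, so the sum is at most $X_{\tau^*}\le\max_\tau X_\tau$. The claim follows from \eqref{eq:max}.
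\end{proof}

The function $w\cdot(\xi-(e-1)z)$ is affine in each of $w$ and $z$, and both range over polytopes. By the minimax theorem and Claim~\ref{cl:stop}, some $z'\in\mathcal Q$ satisfies
\[
\sum_{o:i}\big(\xi_o-(e-1)z'_o\big)^+\le\theta+\ln T\le Z/2.
\]
Let $z_o=\min\{z'_o,\ \xi_o/(e-1)\}$. Then $z\in\mathcal Q$, $z\le\zeta^0$, and
\[
\sum_{o:i}z_o\ \ge\ \frac{3Z/4-Z/2}{e-1}\ \ge\ \frac Z7 .
\]
This proves \eqref{eq:goal} with $a=0$.\qed

\subsection{Proof of Lemma~\ref{lem:tvround}}

Take an optimal solution, and let $Z_j=\sum_{o:j}z_o$. Delete the itineraries of $j$ with $b<\lfloor Z_j/(2K)\rfloor$. By \eqref{eq:d}, this removes at most half of $Z_j$. Every remaining itinerary satisfies
\begin{equation}\label{eq:survive}
Z_j\le2K(b+1).
\end{equation}
Let $\rho=1/\big(2(2+\Lambda+2K)\big)=1/\big(4(K+3+2\ln T)\big)$.

\paragraph{Policy.} Independently, each $i$ draws a mode $\mu$ with probability $\lambda_{i\mu}$. Given the mode, and independently for each neighbor $j$, draw at most one remaining itinerary of the pair $(i,j)$, choosing $o$ with probability $\rho x^\mu_o/\lambda_{i\mu}$. This is possible by \eqref{eq:a}.

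A drawn itinerary with $s<t$ \emph{requests} a slot of $i$ in period $s$ and flips a coin with bias $p^\mu_o$. If that coin succeeds, it requests a slot of $j$ in period $t$ and flips a coin with bias $r_o$. A drawn itinerary with $s=t$ requests slots of both users and flips one coin with bias $p^\mu_or_o$. An itinerary is \emph{successful} if it is drawn and all its coins succeed.

An itinerary is \emph{abandoned} from the moment that one of its requests meets either of the following obstacles.
\begin{itemize}
\item The requested user $\ell$ receives more than $K_\ell$ requests in that period.
\item The requested user has too many matches: more than $a(\mu)$ for $i$, or more than $b$ for $j$.
\end{itemize}
An abandoned itinerary causes no further displays. It still makes its requests, and the platform flips its coins privately.

All other coins are implemented by displays. By monotonicity, the true probability $p'$ of the like, or of the mutual like if $s=t$, is at least the bias $p$ of the coin. The platform makes the display with probability $p/p'$, and makes no display if $p=0$. The coin succeeds if the display is made and liked.

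This policy is feasible and one-directional. Given the draws, the coins are independent and have the stated biases, whether or not itineraries are abandoned. The matches are exactly the successful itineraries that are never abandoned.

\paragraph{Analysis.} A remaining itinerary $o=(i,j,s,t,b)$ is successful with probability $\rho z_o$. Condition on this event and on the mode $\mu$ of $i$. Given $\mu$, this does not affect the draws and coins of the other pairs of $i$, nor those of other initiators. Markov's inequality bounds the conditional probability of each cause of abandonment.
\begin{enumerate}
\item There are at least $K_i$ other requests to $i$ in period $s$. By \eqref{eq:a}, this has probability at most $\rho$.
\item There are at least $K_j$ other requests to $j$ in period $t$. By \eqref{eq:c}, this has probability at most $\rho$.
\item User $i$ starts period $s$ with more than $a(\mu)$ matches. This is impossible in release mode $\tau$, because $i$ has no match before period $\tau\ge s$. In a cap mode, it requires $a(\mu)+1$ other successful itineraries of $i$. By \eqref{eq:b}, this has probability at most $\rho\Lambda$.
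\item User $j$ starts period $t$ with more than $b$ matches. This requires $b+1$ other successful itineraries of $j$. By \eqref{eq:survive}, it has probability at most $\rho Z_j/(b+1)\le2K\rho$.
\end{enumerate}
These bounds sum to $\rho(2+\Lambda+2K)=1/2$. The remaining itineraries carry at least half of $\LP'_J$. The expected number of matches is therefore at least
\[
\frac\rho2\cdot\frac{\LP'_J}2=\frac{\LP'_J}{16\,(K+3+2\ln T)},
\]
as claimed.\qed

\end{document}
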